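\documentclass[a4paper,UKenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LN}{\mathcal{L}_N}
\newcommand{\dist}{\operatorname{dist}}

\title{Recognising a universal cover for Lebesgue's problem is undecidable}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Recognising a universal cover is undecidable}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Lebesgue's universal covering problem asks how small a planar region can be if
every set of diameter one fits inside it. Upper bounds are obtained by exhibiting
a region and proving that it has this property. We show that no general procedure
can supply such proofs: no algorithm decides whether a star-shaped polygon with
rational vertices is a universal cover. This remains true for polygons of area
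below $0.8441$, which is the best published upper bound rounded to four places.
It even holds for polygons arbitrarily close to any given convex cover of minimal
width one. As a consequence, if ZFC is consistent, some polygon of area below
$0.8441$ is a universal cover that ZFC cannot prove to be one. The proof has a
geometric part and a combinatorial part. The first cuts shallow teeth into two
parallel sides of a known cover, so that a body of constant width fits only by
satisfying one of finitely many systems of linear inequalities. The second chooses
these systems so that a body which never fits must record a halting computation
in its support function. The polygons are nearly convex but not convex, and the
numerical bounds on the least area are left unchanged.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Call a compact region of the plane a \emph{universal cover} if every set of
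diameter at most one can be carried into it by an isometry. The unit square is an
example, because such a set lies in a strip of width one in each direction. The
regular hexagon of width one is another. Here the set must first be turned, and a
suitable angle comes from the intermediate value theorem. In 1914 Lebesgue asked
P\'al for the least area $\Lambda$ of a convex universal cover. The question is
also studied without convexity~\cite{Duff}, and Kovalev~\cite{Kovalev} showed that
the minimum is then attained by a star-shaped region. Neither value is known.

The upper bounds descend from the hexagon. Pieces of it were removed by
P\'al~\cite{Pal}, Sprague~\cite{Sprague}, Hansen~\cite{Hansen}, Baez, Bagdasaryan
and Gibbs~\cite{BBG}, and finally Gibbs~\cite{Gibbs}, whose convex cover has area
below $0.8440935944$. All these covers have minimal width one. Each comes with its
own geometric argument that every set still fits.

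The lower bounds have passed to the computer. Brass and Sharifi~\cite{BS} obtained
$0.832$, Xie~\cite{Xie} $0.833$, Zeng~\cite{Zeng} $0.834$ and
Mishra~\cite{Mishra} $0.8344$. The last three are recorded as finite certificates
that a program can check. Zeng also shows that Reuleaux polygons with at most $n$
corners determine $\Lambda$ to within $O(n^{-2})$.

One would like to treat the upper side in the same way, with a program that takes
a candidate region and certifies it, or a computable family of Reuleaux polygons
on which it suffices to try the candidate. For regions like the known covers the
check has to be exact, since a region of minimal width one ceases to be a cover
when it is shrunk by any amount. We prove that no such method exists, even in the
immediate neighbourhood of those covers.

A convex universal cover of minimal width one can be positioned in the horizontal
strip of width one centred at the origin, so that it contains the disc of diameter
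one about the origin. We always assume this position. A polygon is
\emph{rational} if its vertices have rational coordinates.

\begin{theorem}
\label{thm:main}
Let $U_0$ be a convex universal cover of minimal width one, and let
$0<\varepsilon<1$. There is an algorithm that converts a Turing machine $M$ into a
star-shaped rational polygon $P_M$ such that
\[
(1-\varepsilon)U_0\subseteq P_M\subseteq(1+\varepsilon)U_0,
\]
no interior angle of $P_M$ exceeds $\pi+\varepsilon$, and $P_M$ is a universal
cover if and only if $M$ does not halt on the blank tape.
\end{theorem}

\begin{corollary}
\label{cor:main}
Deciding whether a star-shaped rational polygon of area less than $0.8441$ is a
universal cover is $\Pi^0_1$-complete, and so no algorithm does it. If ZFC is
consistent, one of these polygons is a universal cover and ZFC does not prove that
it is.
\end{corollary}

The proof keeps the geometry apart from the computation.
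\Cref{sec:prelim} fixes a description of bodies of constant width and an encoding
of machines. \Cref{sec:reduction} builds a polygon from any finite list of tests,
a test being a system of linear inequalities on a support function.
\Cref{sec:tests} writes down the list belonging to a machine, and
\cref{sec:computation} shows that a body failing every test in every position
exists exactly when the machine halts.

A finite polygon can control a computation of unbounded length because rotation
supplies unbounded memory. A few rationally independent angles generate infinitely
many directions inside a short arc, and a body of constant width can carry an
arbitrarily small bump at each of finitely many of them. The polygon inspects
only a bounded number of directions at a time, but it does so at every rotation of
the body.

\subsection{Provenance of the ingredients}

Describing a body of constant width by the odd part of its support function, and
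fitting it into a polygon by linear conditions on that function, is standard in
the work of Makeev and Kuperberg; see~\cite{Kuperberg,Chen}. Our use of the
intermediate value theorem to find a position with three prescribed tangent strips
is P\'al's~\cite{Pal}. The encoding of a machine by a labelled quadrant with a
prescribed corner goes back to Wang~\cite{Wang} and B\"uchi~\cite{Buchi}.
Three things are added here.

\begin{enumerate}
\item Any finite list of tests can be built into a cover of minimal width one at
      arbitrarily small cost in area (\cref{prop:polygon}).
\item Finitely many tests force a computation to be written along a short arc of
      directions, and force it to be finite (\cref{prop:forever}).
\item A finite computation can be written on a body so that no rotation,
      reflection or translation makes it satisfy a test (\cref{prop:halts}).
\end{enumerate}

\subsection{Related work on computability}

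Baez~\cite{Baez} asked whether a computer can solve Lebesgue's problem, and
Canel~\cite{Canel} studies computability for Bellman's forest problem and Moser's
worm problem. Those questions, like Zeng's hierarchy, concern approximating an
optimal value. We know of no earlier undecidability result for universal covers.

The nearest result in spirit is due to Gao, Jackson, Krohne and
Seward~\cite{GJKS}. They show that it is undecidable whether the free part of the
$\Z^2$-shift has a continuous equivariant map to a given subshift of finite type.
We do not use their theorem. In our setting the underlying space is a circle,
hence connected, the unknown function is real valued, and it can be inspected only
modulo the functions that come from translations.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Finite witnesses}

Failure to be a cover can always be demonstrated by a finite computation. This is
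the easy half of \cref{cor:main}.

\begin{lemma}
\label{lem:witness}
A rational polygon $P$ fails to be a universal cover if and only if some finite
set of rational points, of diameter less than one, does not fit in $P$. The set of
such polygons is recursively enumerable.
\end{lemma}

\begin{proof}
A compact set of diameter at most one is a Hausdorff limit of such finite sets. If
they all fit, a subsequence of the corresponding isometries converges, and the
limit carries the set into $P$. Whether a given finite rational set fits is a
first-order statement about the real field, so it is decidable by Tarski's
theorem~\cite{Tarski}.
\end{proof}

\subsection{Constant width}

We use the following classical facts~\cite{MMO}. Every planar set of diameter at
most one lies in a convex body of constant width one, and such a body has diameter
one. From now on a \emph{body} means one of these. Put
$u(\theta)=(\sin\theta,\cos\theta)$, so that $u(0)$ points upwards. The support
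functions of bodies are exactly the functions $\frac12+g(\theta)$ where $g$ has a
Lipschitz derivative, $g(\theta+\pi)=-g(\theta)$, and $|g''+g|\le\frac12$ almost
everywhere. A body has a unique point $z(\theta)$ with outer normal $u(\theta)$.
This point depends continuously on $\theta$, and
$z(\theta+\pi)=z(\theta)-u(\theta)$.

Everything will happen in a short arc of directions, which we magnify by a large
odd integer $N$. The phrase ``for large $N$'' always refers to a threshold that
does not depend on the machine.

\begin{definition}
\label{def:profile}
The \emph{profile} of the body with support function $\frac12+g$ is
$G(x)=N^2g(x/N)$. Write $\LN$ for the span of $\cos(x/N)$ and $N\sin(x/N)$.
\end{definition}

Thus the profiles are the functions with Lipschitz derivative that satisfy
\begin{equation}
\label{eq:profile}
G(x+N\pi)=-G(x),\qquad |G''+N^{-2}G|\le\tfrac12\ \text{ almost everywhere}.
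\end{equation}
Rotation about the origin shifts the argument, reflection in the vertical axis
reverses it, and translation adds an element of $\LN$. The congruent copies of a
body therefore have the profiles
\[
G(t+\sigma x)+\lambda(x),\qquad t\in\R,\quad\sigma=\pm1,\quad\lambda\in\LN .
\]
The space $\LN$ is invariant under shifts and reversal. As $N\to\infty$ its two
basis functions tend to $1$ and $x$, uniformly on bounded intervals. Its elements
behave like affine functions in the following sense as well.

\begin{lemma}
\label{lem:three}
Let $x_1<x_2<x_3<x_1+N\pi$. There are $\nu_1,\nu_3>0$ such that
$\nu_1\Phi(x_1)+\nu_3\Phi(x_3)-\Phi(x_2)$ is zero for $\Phi\in\LN$, and is
positive for every $C^2$ function $\Phi$ with $\Phi''+N^{-2}\Phi>0$ on
$[x_1,x_3]$.
\end{lemma}

\begin{proof}
Take
\[
\nu_1=\frac{\sin((x_3-x_2)/N)}{\sin((x_3-x_1)/N)},\qquad
\nu_3=\frac{\sin((x_2-x_1)/N)}{\sin((x_3-x_1)/N)}.
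\]
Integration by parts shows that the expression is the integral of
$\Phi''+N^{-2}\Phi$ against the kernel equal to $\nu_1N\sin((x-x_1)/N)$ on
$[x_1,x_2]$ and to $\nu_3N\sin((x_3-x)/N)$ on $[x_2,x_3]$. This kernel is positive
on $(x_1,x_3)$.
\end{proof}

\subsection{Admissible points}

To obtain a rational polygon we may inspect only directions with rational
coordinates. Call $x\in\R$ \emph{admissible} if $u(x/N)\in\Q^2$. The admissible
points form an additive group.

\begin{lemma}
\label{lem:admissible}
Given $N$ and finitely many non-empty open intervals with rational endpoints, one
can compute admissible points, one in each interval, that are linearly independent
over $\Q$.
\end{lemma}

\begin{proof}
Assign to the $k$th interval its own prime congruent to $1$ modulo $4$, factor it
as $\varpi_k\overline{\varpi}_k$ in $\Z[i]$, and put
$\omega_k=\varpi_k/\overline{\varpi}_k$. By unique factorisation the $\omega_k$
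are multiplicatively independent. In particular the non-zero powers of each are
dense in the unit circle, so a search finds one of the form $e^{ix_k/N}$ with
$x_k$ in the $k$th interval. An integer relation among the $x_k$ would give a
multiplicative relation among the $\omega_k$.
\end{proof}

\subsection{Tableaux}

We need the usual encoding of a computation by local rules, with two additions. A
clock makes all rows different. Each row and column also carries a sign, which
will later say in which direction the next one is laid down.

Let $M$ work on tape cells $0,1,2,\dots$, starting at cell $0$ of a blank tape and
never moving off the left end. A halted machine keeps its configuration. The
symbol $s(i,j)$ records the letter in cell $i$ at time $j$, the state if the head
is there, and a \emph{clock} mark if $i=j$. Put $s(-1,j)={\vdash}$. For $i>j$ the
symbol $s(i,j)$ is the plain blank $\square$. From $M$ one computes a table $\tau$
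on triples of symbols with
\[
s(i,j+1)=\tau\bigl(s(i-1,j),s(i,j),s(i+1,j)\bigr).
\]

\begin{definition}
\label{def:label}
A \emph{label} $a=(s^-,s,s^+,c,r,e)$ consists of three symbols, a \emph{column
type} $c\in\{+,-,0\}$, a \emph{row type} $r\in\{+,-,0\}$ and a flag
$e\in\{0,1\}$, subject to three conditions:
\begin{itemize}
\item if $e=1$ then $s^+=\square$;
\item if $c=0$ then $s^+=\square$ and $s$ has no clock;
\item if $r=0$ then $s$ has no head in a non-halting state.
\end{itemize}
It is a \emph{seed} if $s^-={\vdash}$, $s=s(0,0)$ and $e=1$. A label $b$ \emph{may
stand to the right of} $a$ if $s^-(b)=s(a)$, $s(b)=s^+(a)$, and the two have the
same $r$ and $e$. It \emph{may stand above} $a$ if
$s(b)=\tau(s^-(a),s(a),s^+(a))$, the two have the same $c$, and
$s^-(b)={\vdash}$ whenever $s^-(a)={\vdash}$.
\end{definition}

\begin{definition}
\label{def:tableau}
Let $I,J\in\{0,1,\dots,\infty\}$. A \emph{tableau} assigns labels to the integer
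pairs with $0\le i\le I$ and $0\le j\le J$. It has a seed at $(0,0)$, neighbouring
labels obey \cref{def:label}, $c=0$ exactly when $i=I$, and $r=0$ exactly when
$j=J$.
\end{definition}

\begin{lemma}
\label{lem:tableau}
If $M$ halts at time $J$, there is a tableau with this $J$ and $I=J+1$, in which
the types of the columns $i<I$ and the rows $j<J$ are any prescribed signs. If $M$
does not halt, every tableau has $I=J=\infty$ and no two of its rows are equal.
\end{lemma}

\begin{proof}
For the first statement use the true symbols, with $e=1$ on row $0$ only.

For the second, we show by induction on $j$ that the middle symbols of any tableau
are the true ones. In row $0$ this follows from the seed and the flag. Suppose it
holds up to row $j$. If $I$ is finite then $j<I$, since otherwise the clock would
appear at $(I,I)$. So the blank $s^+$ in the last column is correct. The symbol
$s^-$ in column $0$ is $\vdash$, and the other outer symbols are copied from
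neighbours. Hence row $j+1$, if present, is correct too.

The same argument gives $J<I$ when $I$ is finite. If $J$ were finite, row $J$
would therefore contain the head, in a non-halting state, which is forbidden. So
$I=J=\infty$, and the position of the clock distinguishes the rows.
\end{proof}

\section{Reduction to a finite list of tests}
\label{sec:reduction}

\subsection{Tests}

An upper bound on one value of a profile confines the body to a half-plane whose
boundary is nearly horizontal. Because the width is constant, so does a lower
bound. For each $N$ compute an admissible $\xi\in(\frac12,\frac34)$.

\begin{definition}
\label{def:test}
A \emph{test} is a finite list of inequalities $G(x)\le w$ or $G(x)\ge w$, with
$x\in[-10,10]$ admissible and $w$ rational, which includes the four inequalities
$|G(\pm\xi)|\le1$. A profile \emph{passes} the test if it satisfies all of them.
The \emph{mirror image} of a test is obtained by replacing each $x$ by $-x$.
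\end{definition}

\subsection{The polygon}

A body that passes a test comes near the top and bottom of the strip only along
two short arcs. We can therefore narrow the strip slightly and attach a pair of
small teeth for each test. A body has to use a pair of teeth, because the rest of
the strip is too narrow. Repeating the list periodically puts every test within a
short slide of every position.

\begin{proposition}
\label{prop:polygon}
For $U_0$ and $\varepsilon$ as in \cref{thm:main} there is a constant $C_0$ with
the following property. From $m\ge1$ tests at a scale $N\ge C_0m$ one can compute
a star-shaped rational polygon $P$, satisfying the inclusions and the angle bound
of \cref{thm:main}, such that:
\begin{enumerate}
\item[(a)] if a body lies in $P$, the profile of one of its translates passes one
of the tests;
\item[(b)] if for every profile $G$ there are $|t|\le10$ and $\lambda\in\LN$ such
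that $G(t+\cdot)+\lambda$ passes one of the tests, then $P$ is a universal cover.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta=1/N$, which we may take as small as we like by increasing $C_0$. Fix a
convex rational polygon $\Omega$ with
$(1+\frac\varepsilon2)U_0\subseteq\Omega\subseteq(1+\varepsilon)U_0$. It contains
the $\frac\varepsilon4$-neighbourhood of $U_0$. Let it lie within distance $D$ of
the origin.

\emph{Construction.} The inequality $G(x)\le w$ says that the body lies in the
half-plane $\langle z,u(\eta x)\rangle\le\frac12+\eta^2w$. The inequality
$G(x)\ge w$ says that it lies in $\langle z,-u(\eta x)\rangle\le\frac12-\eta^2w$.
Index the tests periodically by $k\in\Z$. Passing test $k$ then means lying in a
convex region
\[
S_k=\{(X,Y):-f_k^-(X)\le Y\le f_k^+(X)\},
\]
where the $f_k^\pm$ are concave and piecewise linear, with rational coefficients
and slopes at most $11\eta$ in absolute value. The inequalities at $\pm\xi$ give
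\begin{equation}
\label{eq:tooth}
f_k^\pm(X)\le\frac{\frac12+\eta^2}{\cos\eta\xi}-|X|\tan\eta\xi
\le\tfrac12+2\eta^2-\tfrac12\eta|X| .
\end{equation}
Define
\[
f^\pm(X)=\max\Bigl\{\tfrac12-100\eta^2,\ \max_{k\in\Z}f_k^\pm(X-500\eta k)\Bigr\},
\]
and let $P$ be the set of $(X,Y)\in\Omega$ with $-f^-(X)\le Y\le f^+(X)$. By
\eqref{eq:tooth}, the $k$th term exceeds $\frac12-100\eta^2$ only where
$|X-500\eta k|<204\eta$. These intervals are separated from one another, and only
finitely many of them matter inside $\Omega$.

The two inclusions are clear. The functions $f^\pm$ are $11\eta$-Lipschitz and at
least $\frac14$, so for $|X|\le D$ and $0\le\rho<1$,
\[
f^\pm(\rho X)-\rho f^\pm(X)\ge(1-\rho)\bigl(\tfrac14-11\eta D\bigr)>0 .
\]
Hence $\rho P$ lies in the interior of $P$, and $P$ is a star-shaped rational
polygon. Reflex angles occur only on the graphs of $f^+$ and $-f^-$, and are at
most $\pi+22\eta$.

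\emph{Proof of (a).} Let $K\subseteq P$ be a body, and let $|\theta|\le10\eta$.
The points $z(\theta)$ and $z(\theta+\pi)$ lie in $|Y|\le\frac12+2\eta^2$, and
their heights differ by $\cos\theta\ge1-50\eta^2$. So both satisfy
$|Y|\ge\frac12-52\eta^2$. It follows that $z(\theta)$ lies on or below the graph
of $f_k^+(X-500\eta k)$ for some $k$, with $|X-500\eta k|<204\eta$. By continuity
$k$ is the same for all these $\theta$. The corresponding statement holds for
$z(\theta+\pi)$ and $-f_k^-$, with the same $k$, because $z(0)$ and $z(\pi)$ have
the same $X$-coordinate.

Each half-plane defining $S_k$ has outer normal $\pm u(\theta)$ with
$|\theta|\le10\eta$. We have shown that its translate by $(500\eta k,0)$ contains
the point of $K$ that is extreme in that direction. Thus
\begin{equation}
\label{eq:piece}
K\subseteq S_k+(500\eta k,0).
\end{equation}

\emph{Proof of (b).} Place a given body in $U_0$ and apply the hypothesis to its
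profile. We obtain a copy $K'$, rotated about the origin through at most $10\eta$,
and a vector $v$ with $K'+v\subseteq S_k$ for some $k$. The body $K'$ lies within
$10D\eta$ of $U_0$. Both $K'$ and $K'+v$ have height one, so \eqref{eq:tooth}
bounds the vertical component of $v$ by $10D\eta+2\eta^2$.

Choose $k'\equiv k\pmod m$ so that the horizontal component of
$v'=v+(500\eta k',0)$ is at most $500m\eta$ in absolute value. Then $K'+v'$ lies
between the graphs of $-f^-$ and $f^+$. For large $C_0$ it also lies within
$\frac\varepsilon4$ of $U_0$, hence in $\Omega$.
\end{proof}

\section{The list of tests}
\label{sec:tests}

The tests are of two kinds. The coarse tests do not depend on the machine. They
accept every profile that is not close to one fixed wave, and so leave only a
small perturbation of that wave to be dealt with. The fine tests accept the
perturbation unless it follows the rules of a tableau. Since
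\cref{prop:polygon} requires $N\ge C_0m$, we take care that the number of tests
does not depend on $N$.

\subsection{The reference wave}

Fix a $C^2$ function $F$ with $F(x+\pi)=-F(x)$ and $|F|,|F'|,|F''|\le\frac1{10}$,
such that
\[
F=0\text{ on }[-1,1],\qquad F<0\text{ on }(1,\tfrac32),\qquad
F>0\text{ on }(\tfrac32,\pi-1).
\]
The flat part will hold the computation, and the isolated zero at $\frac32$ will
be used to locate it. The wave has no symmetry apart from its period $2\pi$, and
this persists under small errors.

\begin{lemma}
\label{lem:rigid}
There is a rational $\gamma_1\in(0,1)$ such that the following holds for large
$N$. If $t\in\R$, $\sigma=\pm1$, $\lambda\in\LN$ and
$|F(t+\sigma x)+\lambda(x)-F(x)|\le3\gamma_1$ on $[-4,4]$, then $\sigma=1$ and
$\dist(t,2\pi\Z)<\frac1{20}$.
\end{lemma}

\begin{proof}
Otherwise let $\gamma_1\to0$ and $N\to\infty$ along counterexamples, reduce $t$
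modulo $2\pi$, and pass to a limit. We obtain $t$ and $\sigma$, with $\sigma=-1$
or $t\notin2\pi\Z$, for which $F(t+\sigma x)-F(x)$ is affine on $[-4,4]$. This
difference changes sign under $x\mapsto x+\pi$, so it vanishes identically.

The map $x\mapsto t+\sigma x$ then preserves the zero set of $F$, which consists
of the intervals $[-1,1]+\pi\Z$ and the points $\frac32+\pi\Z$. The intervals give
$t\in\pi\Z$. The points give $\sigma=1$, since $\frac32\ne\frac\pi2$. The sign of
$F$ now gives $t\in2\pi\Z$, a contradiction.
\end{proof}

Fix positive rational constants $d$, $\delta$ and $\gamma$, in this order, with
$d\le\min\{\frac1{100},\frac{\gamma_1}8\}$, $\delta\le\frac{\gamma_1}2$,
$\gamma=\frac{\delta}{100}$, and
\begin{equation}
\label{eq:landmark}
|F(y)|>\delta\qquad\text{whenever}\qquad \tfrac d2\le|y-\tfrac32|\le5d .
\end{equation}

\subsection{The coarse tests}

By \eqref{eq:profile} there is an absolute constant $L\ge1$ such that, for large
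$N$, every profile with $|G(\pm\xi)|\le1$ satisfies $|G|,|G'|\le L$ on $[-10,10]$.
Closeness to a given function can therefore be checked at finitely many points.

\begin{lemma}
\label{lem:box}
Fix $\ell\in\{4,10\}$, an $L$-Lipschitz function $\Phi$ on $[-\ell,\ell]$ and a
rational $\zeta>0$. From a large $N$ one can compute a test $B(\Phi,\zeta)$ such
that every profile with $|G(\pm\xi)|\le1$ satisfies
\[
\|G-\Phi\|\le\zeta\ \Longrightarrow\ G\text{ passes }B(\Phi,\zeta)\
\Longrightarrow\ \|G-\Phi\|\le2\zeta,
\]
the norm being the supremum over $[-\ell,\ell]$.
\end{lemma}

\begin{proof}
Fix finitely many rational points $y_j\in(-\ell,\ell)$ that come within
$\zeta/(10L)$ of every point of the interval, and rationals $w_j$ within
$\zeta/10$ of $\Phi(y_j)$. These do not depend on $N$. Given $N$, find admissible
$x_j\in[-\ell,\ell]$ within $\zeta/(10L)$ of $y_j$, so that
$|\Phi(x_j)-w_j|\le0.2\zeta$. The test requires $|G(x_j)-w_j|\le1.2\zeta$ for all
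$j$, together with $|G(\pm\xi)|\le1$. The first implication is immediate. For the
second, $|G-\Phi|\le1.4\zeta$ at the points $x_j$, and $G-\Phi$ is $2L$-Lipschitz.
\end{proof}

For a continuous function $\Phi$ on $[-10,10]$ put
\[
\Delta_N(\Phi)=\min_{t\in\R,\ \sigma=\pm1,\ \lambda\in\LN}\ \max_{|x|\le10}
\bigl|\Phi(x)-F(t+\sigma x)-\lambda(x)\bigr| .
\]
Define $\Delta_\infty$ in the same way with $\lambda$ affine. For fixed $\Phi$
only bounded $\lambda$ compete, so $\Delta_N(\Phi)\to\Delta_\infty(\Phi)$.

The $L$-Lipschitz functions on $[-10,10]$ that are bounded by $L$ form a compact
set. Fix finitely many of them, $\Phi_1,\Phi_2,\dots$, such that every one is
within $\gamma$ of some $\Phi_i$. The \emph{coarse tests} are the
$B(\Phi_i,\gamma)$ with $\Delta_\infty(\Phi_i)>4\gamma$.

\begin{lemma}
\label{lem:coarse}
Let $N$ be large. A profile that passes a coarse test has $\Delta_N(G)>\gamma$. A
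profile with $|G(\pm\xi)|\le1$ that passes none has $\Delta_N(G)\le6\gamma$.
\end{lemma}

\begin{proof}
For large $N$ we have $|\Delta_N(\Phi_i)-\Delta_\infty(\Phi_i)|\le\gamma$ for all
$i$. In the first case $G$ is within $2\gamma$ of some $\Phi_i$ with
$\Delta_N(\Phi_i)>3\gamma$. In the second, $G$ is within $\gamma$ of some
$\Phi_i$, and by \cref{lem:box} this $\Phi_i$ was not used for a test. So
$\Delta_N(\Phi_i)\le5\gamma$.
\end{proof}

\subsection{The fine tests}

By \cref{lem:admissible} compute admissible points as follows.
\begin{itemize}
\item Points $p$, $p_-$ and $p_+$ at distance less than $\frac d{10}$ from
      $\frac32$, $\frac32-d$ and $\frac32+d$ respectively.
\item \emph{Steps} $\alpha_+,\beta_+\in(0,\frac d{10})$ and
      $\alpha_-,\beta_-\in(-\frac d{10},0)$.
\item For each label $a$, \emph{offsets} $0<\mu_{a,1}<\dots<\mu_{a,5}<d$.
\end{itemize}
The steps and offsets, taken all together, are chosen linearly independent over
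$\Q$. A label is written as an alternation of signs at its five offsets.

\begin{definition}
\label{def:show}
A function $G$ \emph{shows} the label $a$ at $x$ if $(-1)^kG(x+\mu_{a,k})\ge0$ for
$k=1,\dots,5$. It shows $a$ \emph{strictly} if all five inequalities are strict. A
profile is \emph{aligned} if it passes the test $B(F,\gamma_1)$, formed on
$[-4,4]$.
\end{definition}

We consider five rules that a profile $G$ may obey or violate.
\begin{description}
\item[R1] If $G(-\xi)=G(\xi)=G(p)=0$, then $G$ strictly shows a seed at $0$.
\item[R2] $G$ does not show two different labels at $0$.
\item[R3] If $G$ shows a label at $0$, then $G(p_-)<0<G(p_+)$.
\item[R4] If $G$ shows $a$ at $0$ and $c(a)\ne0$, then $G$ strictly shows at
          $\alpha_{c(a)}$ some label that may stand to the right of $a$.
\item[R5] If $G$ shows $a$ at $0$ and $r(a)\ne0$, then $G$ strictly shows at
          $\beta_{r(a)}$ some label that may stand above $a$.
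\end{description}

The premises are weak inequalities and the conclusions are strict. The statement
``$G$ is aligned and violates a rule'' is therefore built by conjunction and
disjunction from weak inequalities at admissible points. Writing it as a
disjunction of conjunctions gives finitely many tests, the \emph{fine tests}. A
profile passes one of them exactly when it is aligned and violates a rule.

\begin{definition}
\label{def:list}
The \emph{list of $M$} consists of the coarse tests, the fine tests and the mirror
images of both.
\end{definition}

Counting repetitions, the length $m$ of the list is computable from $M$ and does
not depend on $N$.

\section{The simulated computation}
\label{sec:computation}

Throughout this section $N$ is large and odd, and a test means a test from the
list of $M$.

\subsection{A machine that runs forever}

A profile that passes no test must be close to the wave. The intermediate value
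theorem then finds a place where R1 applies, and R4 and R5 extend the seed to a
tableau. Rule R3 keeps the tableau inside a short interval, where a continuous
function has no room for infinitely many different rows.

\begin{proposition}
\label{prop:forever}
If $M$ does not halt, then for every profile $G$ there are $|t|\le10$ and
$\lambda\in\LN$ such that $G(t+\cdot)+\lambda$ passes a test.
\end{proposition}

\begin{proof}
Suppose that this fails for $G$. As the list is closed under mirror images, it
also fails for $G(-\cdot)$.

\emph{Finding the wave.} Add an element of $\LN$ to make $G(\pm\xi)=0$. By
\cref{lem:coarse}, after reversing $G$ if necessary, there are $|t_0|\le\pi$ and
$\lambda\in\LN$ such that $H_0(x)=(G-\lambda)(x-t_0)$ satisfies
$|H_0-F|\le6\gamma$ on $[-6,6]$.

\emph{Finding the start.} For $|x|\le d$ let $\lambda_x\in\LN$ agree with $H_0$ at
$x\pm\xi$. Since $F$ vanishes at these two points, the prescribed values are at
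most $6\gamma$ in size. The affine function with those values is at most
$73\gamma$ in size on $[-6,6]$, so $|\lambda_x|\le90\gamma$ there for large $N$.
Hence $|H_0-\lambda_x-F|\le\delta$ on $[-6,6]$.

By \eqref{eq:landmark}, the continuous function $x\mapsto(H_0-\lambda_x)(x+p)$ is
negative at $-d$ and positive at $d$. Let $x_0\in(-d,d)$ be a zero, and put
$H=H_0-\lambda_{x_0}$. Then
\[
H(x_0-\xi)=H(x_0+\xi)=H(x_0+p)=0,\qquad |H-F|\le\delta\ \text{ on }[-6,6].
\]
The function $H$ stays fixed from now on. For $|x|\le4d$, the profile $H(x+\cdot)$
is within $\delta+4d\le\gamma_1$ of $F$ on $[-4,4]$, and its values at $\pm\xi$
are at most $\delta$ in size. So it is aligned. It passes no test, and therefore
obeys all five rules.

\emph{Confinement.} Let $Z_a$ be the set of $x\in[-4d,4d]$ at which $H$ shows $a$.
These sets are compact, and they are pairwise disjoint by R2. Call a point of
$Z_a$ \emph{labelled} by $a$. If $2d\le x\le4d$ then $H(x+p_-)>0$ by
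\eqref{eq:landmark}, and if $-4d\le x\le-2d$ then $H(x+p_+)<0$. By R3 every
labelled point therefore lies in $(-2d,2d)$. A step from such a point stays in
$[-4d,4d]$, so the points supplied by R4 and R5 are again labelled.

\emph{The tableau.} By R1 the point $x_0$ is labelled by a seed. Put
$\hat\alpha_0=0$. Let $c_i$ be the column type at $x_0+\hat\alpha_i$, and put
$\hat\alpha_{i+1}=\hat\alpha_i+\alpha_{c_i}$ as long as $c_i\ne0$. Let $I$ be the
index at which this stops, or $\infty$. Define $\hat\beta_j$, $r_j$ and $J$ in the
same way from the row types and the steps $\beta_\pm$.

We claim that $x_{ij}=x_0+\hat\alpha_i+\hat\beta_j$ is labelled, with column type
$c_i$ and row type $r_j$, for all $i\le I$ and $j\le J$. For $j=0$ or $i=0$ this
follows from R4 or R5. Suppose it holds at $(i+1,j)$ and at $(i,j+1)$. Rule R5 at
the first point shows that $x_{i+1,j+1}$ is labelled and has column type
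$c_{i+1}$. Rule R4 at the second shows that the same point, whose label is unique,
has row type $r_{j+1}$. This proves the claim. The same two rules show that
neighbouring labels are compatible, so the labels of the $x_{ij}$ form a tableau.

By \cref{lem:tableau}, $I=J=\infty$ and all rows are different. But the numbers
$\hat\beta_j$ are bounded. So there are $j\ne j'$ for which
$|\hat\beta_j-\hat\beta_{j'}|$ is smaller than the distance between any two of the
finitely many disjoint compact sets $Z_a$. Then $x_{ij}$ and $x_{ij'}$ have the
same label for every $i$, a contradiction.
\end{proof}

\subsection{A machine that halts}

We write a finite tableau on the flat part of the wave, using five narrow bumps
for each cell. Two precautions are needed, because the rules must hold after every
small rotation and translation. A faint convex background prevents a label from
appearing where none was written. The bumps also grow in width and height with the
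distance from the seed, so that whenever a label is visible at all, the labels
after it are visible strictly.

\begin{proposition}
\label{prop:halts}
If $M$ halts, there is a profile $G_*$ such that no function
$G_*(t+\sigma\,\cdot)+\lambda$, with $t\in\R$, $\sigma=\pm1$ and $\lambda\in\LN$,
passes a test.
\end{proposition}

\begin{proof}
\emph{The cells.} Take a finite tableau from \cref{lem:tableau}, choosing its
types as follows. Start with $\hat\alpha_0=0$. For $i<I$ let $c_i=+$ if
$\hat\alpha_i\le0$ and $c_i=-$ otherwise, and put
$\hat\alpha_{i+1}=\hat\alpha_i+\alpha_{c_i}$. Choose $r_j$ and $\hat\beta_j$
likewise. Then $|\hat\alpha_i|,|\hat\beta_j|<\frac d{10}$.

Put $x_0=\frac32-p$. The \emph{cells} are the points
$y=x_0+\hat\alpha_i+\hat\beta_j$, and they satisfy $|y|<\frac{3d}{10}$. Such a
cell has the label $a(y)$ found at $(i,j)$ and the \emph{level} $n(y)=i+j$. The
\emph{centres} are the points $y+\mu_{a(y),k}$. By linear independence, different
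pairs $(i,j)$ give different cells and different pairs $(y,k)$ give different
centres. Choose $0<w<\frac d{10}$ so small that:
\begin{description}
\item[W1] different cells are more than $2w$ apart, and so are different centres;
\item[W2] for every label $a$ and real $\varphi$, if two of the five points
$\varphi+\mu_{a,k}$ are within $w$ of centres, then $\varphi$ is within $w$ of a
cell with label $a$.
\end{description}
To obtain W2, suppose that $\varphi+\mu_{a,k}$ and $\varphi+\mu_{a,k'}$, with
$k\ne k'$, are within $w$ of the centres $y+\mu_{b,l}$ and $y'+\mu_{b',l'}$. Then
\[
\bigl|(\mu_{a,k}-\mu_{a,k'})-(\mu_{b,l}-\mu_{b',l'})-(y-y')\bigr|\le2w .
\]
There are finitely many expressions of this form, so for small $w$ this one is
zero. As $y-y'$ is an integer combination of steps, independence gives
$(b,l)=(a,k)$. Thus $y$ has label $a$ and $|\varphi-y|\le w$.

\emph{The profile.} Suppose that $\lambda\in\LN$ satisfies
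$(-1)^k\lambda(\mu_{a,k})\ge0$ for $k=1,2,3$. By \cref{lem:three} all three values
vanish, so $\lambda=0$. By compactness of the unit sphere of $\LN$ there is
therefore $Q\ge1$ such that, for every label $a$, every $\lambda\in\LN$ and every
$A>0$,
\begin{equation}
\label{eq:pin}
(-1)^k\lambda(\mu_{a,k})\ge-A\ \ (k=1,\dots,5)
\quad\Longrightarrow\quad|\lambda|\le QA\ \text{ on }[-2,2].
\end{equation}

Take $C^2$ functions $\psi,q:\R\to[0,1]$ with the following properties. The
function $\psi$ equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$.
The function $q$ equals $x^2$ on $[-\frac1{10},\frac1{10}]$ and vanishes outside
$[-\frac14,\frac14]$. For $0\le n\le I+J$ and $\kappa>0$ put
$w_n=2^{\,n-I-J}w$ and $A_n=2\kappa(4Q)^n$, and define
\[
\Psi(x)=\kappa q(x)+\sum_{y}\sum_{k=1}^5(-1)^kA_{n(y)}\,
\psi\Bigl(\frac{x-y-\mu_{a(y),k}}{w_{n(y)}}\Bigr),
\]
where $y$ runs over the cells. We call the terms of the double sum \emph{bumps}.
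The function $\Psi$ is supported in $[-\frac14,\frac14]$ and is proportional to
$\kappa$. Choose $\kappa$ so small that $|\Psi|,|\Psi''|\le\gamma$ and
$2QA_{I+J}<\delta$. Set
\[
G_*(x)=F(x)+\sum_{l\in\Z}(-1)^l\,\Psi(x-l\pi).
\]
Then $G_*(x+\pi)=-G_*(x)$. Since $N$ is odd, $G_*$ satisfies \eqref{eq:profile}
and is a profile. It lies within $\gamma$ of $F$.

\emph{Locating a successful position.} Suppose that
$H=G_*(t+\sigma\,\cdot)+\lambda$ passes a test. Reversing $H$ if necessary, we may
assume that the test is coarse or fine. It is not coarse, by \cref{lem:coarse},
because $\Delta_N(H)\le\gamma$. So $H$ is aligned and violates a rule.

By \cref{lem:box}, $|F(t+\sigma x)+\lambda(x)-F(x)|\le2\gamma_1+\gamma\le3\gamma_1$
on $[-4,4]$. \Cref{lem:rigid} and the period $2\pi$ of $G_*$ now give
\[
H(x)=G_*(\varphi+x)+\lambda(x)\qquad\text{with}\qquad|\varphi|<\tfrac1{20}.
\]
We reach a contradiction by showing that $H$ obeys every rule.

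\emph{Rule R1.} Assume its premise. We have $\frac14<|\varphi\pm\xi|<1$, so $G_*$
vanishes at $\varphi\pm\xi$. Hence $\lambda(\pm\xi)=0$, and $\lambda=0$. Next,
$F(\varphi+p)=H(p)=0$ with $\varphi+p\in(1,\pi-1)$, so $\varphi=\frac32-p=x_0$. At
the five centres of this cell the bumps have size $A_0=2\kappa$ and the background
is at most $\kappa$. So $H$ strictly shows the seed at $0$.

\emph{Reading a label.} The other rules concern only the case in which $H$ shows
some label $a$ at $0$. We claim that there is then a cell $y$ with label $a$, of
level $n$ say, such that
\begin{equation}
\label{eq:read}
|\varphi-y|<w_n\qquad\text{and}\qquad|\lambda|\le2QA_n\ \text{ on }[-2,2].
\end{equation}
The five points $\varphi+\mu_{a,k}$ lie in $[-\frac1{10},\frac1{10}]$. Suppose
that a bump is non-zero at no more than one of them. Among the remaining indices
there are $k_1<k_2<k_3$ that are odd, even and odd respectively. At the
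corresponding offsets $H$ agrees with
$\Phi(x)=\kappa(\varphi+x)^2+\lambda(x)$, so
\[
\Phi(\mu_{a,k_1})\le0,\qquad\Phi(\mu_{a,k_2})\ge0,\qquad\Phi(\mu_{a,k_3})\le0 .
\]
Since $\Phi''+N^{-2}\Phi>0$, this contradicts \cref{lem:three}.

So bumps are non-zero at two of the five points, and W2 gives a cell $y$ with
label $a$ within $w$ of $\varphi$. By W1, the only bump that can be non-zero at
$\varphi+\mu_{a,k}$ is the one centred at $y+\mu_{a,k}$. As some of these bumps
are non-zero there, $|\varphi-y|<w_n$. Moreover
$|G_*(\varphi+\mu_{a,k})|\le A_n+\kappa\le2A_n$ for every $k$. Because $H$ shows
$a$, this gives $(-1)^k\lambda(\mu_{a,k})\ge-2A_n$, and \eqref{eq:pin} completes
the proof of \eqref{eq:read}.

\emph{Rules R2 and R3.} By W1 only one cell lies within $w$ of $\varphi$, so only
one label is shown. This is R2. By \eqref{eq:read}, $|\varphi|<\frac{4d}{10}$.
Thus $\varphi+p_+$ lies to the right of $\frac32$ and $\varphi+p_-$ to the left,
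each at a distance between $\frac d2$ and $\frac{3d}2$. At these points $G_*=F$,
and $|F|>\delta$ by \eqref{eq:landmark}. Since $|\lambda(p_\pm)|<\delta$, R3
follows.

\emph{Rules R4 and R5.} If $c(a)\ne0$, then $y+\alpha_{c(a)}$ is a cell of level
$n+1$, and its label $b$ may stand to the right of $a$. Each point
$\varphi+\alpha_{c(a)}+\mu_{b,k}$ lies within $w_n=\frac12w_{n+1}$ of the
corresponding centre of that cell, where the bump has its full size. Therefore
\[
(-1)^kH(\alpha_{c(a)}+\mu_{b,k})\ge A_{n+1}-\kappa-2QA_n=2QA_n-\kappa>0 .
\]
This is R4. The proof of R5 is the same, with $\beta_{r(a)}$ in place of
$\alpha_{c(a)}$.
\end{proof}

\subsection{What the simulation establishes}

\begin{proof}[Proof of \cref{thm:main}]
The algorithm has a finite amount of data built in: the polygon $\Omega$, the
constant $C_0$, the threshold for large $N$, the constants $d$, $\gamma$ and
$\gamma_1$, and the rational numbers used in \cref{lem:box} for the coarse tests
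and for $B(F,\gamma_1)$. None of this depends on the machine.

Given $M$, compute the length $m$ of its list and choose a large odd
$N\ge C_0m$. Compute the list at this scale, and let $P_M$ be the polygon of
\cref{prop:polygon}. If $M$ does not halt, \cref{prop:forever} and part (b) of
\cref{prop:polygon} show that $P_M$ is a universal cover. If $M$ halts,
\cref{prop:halts} and part (a) show that no congruent copy of the body with
profile $G_*$ lies in $P_M$.
\end{proof}

\begin{proof}[Proof of \cref{cor:main}]
Let $U_0$ be the cover of Gibbs~\cite{Gibbs}. It is convex, lies in a regular
hexagon of width one, and has area below $0.8440936$. With $\varepsilon=10^{-6}$
every $P_M$ has area below $0.8441$. So the complement of the halting problem
reduces to our problem, which is in $\Pi^0_1$ by \cref{lem:witness}.

In particular the universal covers among these polygons do not form a recursively
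enumerable set, whereas those that ZFC proves to be covers do. By
\cref{lem:witness}, ZFC refutes the covering property of every rational polygon
that lacks it. If ZFC is consistent, the second set is therefore contained in the
first, and the containment is proper.
\end{proof}

\section{Scope of the method}
\label{sec:scope}

\subsection{Test sets}

The computations behind the lower bounds place Reuleaux polygons with few corners,
or subsets of them, and in the limit Reuleaux polygons detect every failure of
universality. No computable bound says how many corners are needed.

\begin{corollary}
\label{cor:corners}
There is no computable function $\nu$ such that every star-shaped rational polygon
$P$ of area less than $0.8441$ that covers all Reuleaux polygons of width one with
at most $\nu(P)$ corners is a universal cover. The same holds with sets of
diameter at most one having at most $\nu(P)$ points.
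\end{corollary}

\begin{proof}
For a given bound, either covering property is a first-order statement about the
real field. Such a $\nu$, together with Tarski's theorem, would decide the problem
of \cref{cor:main}.
\end{proof}

\subsection{Systems of convex covers}

A family of regions is a \emph{universal covering system} if every set of diameter
at most one fits in some member. Finite systems of convex regions are a standard
tool in partition problems of Borsuk type~\cite{TPV,TV}. For them the result holds
with every member convex.

\begin{corollary}
\label{cor:systems}
No algorithm decides whether a finite family of convex rational polygons, each of
area less than $0.8441$, is a universal covering system.
\end{corollary}

\begin{proof}
In the construction of $P_M$ consider the convex sets
$\Omega\cap(S_k+(500\eta k,0))$ with $|500\eta k|\le D+1$, discarding those with
empty interior. Each lies in $P_M$, and by \eqref{eq:piece} every body in $P_M$
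lies in one of them. They form a universal covering system exactly when $P_M$ is a
universal cover.
\end{proof}

\subsection{Approximation}

It is the exact question that is undecidable. Given a rational polygon $P$ and a
rational $\rho<1$, take a grid fine enough that the squares meeting any set of
diameter at most $\rho$ have a union of diameter at most one. Up to translation
there are finitely many unions of grid squares of diameter at most one, and
Tarski's theorem decides whether they all fit in $P$. If one does not, $P$ is not
a universal cover. If all do, $\rho^{-1}P$ is.

For this reason \cref{thm:main} does not prevent the least area from being
approximated, and it does not narrow the interval known to contain $\Lambda$. It
shows that the slack $\rho<1$ cannot be removed. In particular, there is no
computable lower bound on the amount by which a polygon that is not a cover must
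fail.

\section{Related problems}
\label{sec:related}

The main case we have not settled is that of a single convex polygon. Convexity is
given up at one point of the proof, the maximum defining $f^\pm$ in
\cref{prop:polygon}, which lets a body choose among the tests. In a convex region
the profiles that fit at a given rotation form a convex set, so any such choice
would have to come from the rotation alone. We do not know whether recognising
convex universal covers is decidable.

The number of vertices of $P_M$ grows with the machine, and it would be
interesting to know whether a bounded number suffices. The construction also needs
a direction in which $U_0$ has width exactly one. Every record cover since P\'al's
has such a direction, but it is not known that an optimal cover does. If an
optimal convex cover does, then \cref{thm:main} applies in every neighbourhood of
it.

\end{document}
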